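# A Global Time Bound for Energy Ordering under Nonlinear Quantum Dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Landau–Lifshitz–Gilbert (QLLG) dynamics drives a generic mixed state to the Aufbau state, in which the largest populations occupy the lowest levels. The time this takes has been estimated only near the final state, although a many-body trajectory can be delayed at any of exponentially many saddle points. We prove a global bound for Haar-random initial states. It holds for any fixed populations, any damping and any Hamiltonian, and it depends logarithmically on the Hilbert-space dimension $d$. With high probability, the excess energy falls as $(\ln d)/t$ until it reaches the spread of the lowest $O(\ln d)$ levels, and as a power of $t$ afterwards. No gap is assumed. For a local Hamiltonian on $N$ qubits whose low-lying gaps are bounded below, the Aufbau state is reached in time $N\,\mathrm{polylog}\,N$. The same results hold for Brockett's double-bracket flow.

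*Introduction*—The Aufbau principle assigns the largest occupations to the lowest energies. Ataei, Eriksson and Azimi-Mousolou [1] recently showed how this order can arise from the QLLG equation [2], a nonlinear evolution that lowers the energy and conserves the spectrum of the density matrix. For damping $\kappa<1/4$, they used the energy as a Lyapunov function and showed that every wrongly ordered equilibrium is unstable. Their estimate of the convergence time comes from linearizing about the final state.

Instability alone does not say how long the ordering takes. A state of rank $l$ in dimension $d$ can have of order $d^{\,l}$ equilibria, and randomly initialized gradient descent can need exponential time to pass a chain of unstable saddles [3]. For pure states, an explicit solution gives a time proportional to the number of qubits divided by the gap [4]. That solution does not apply to unequal populations.

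The same difficulty arises for Brockett's double-bracket flow [5], which is the weak-damping limit of QLLG in the interaction picture. Its convergence from almost every initial point is classical [6], and was recently extended to degenerate spectra, with local rates [7]. Reference [8] proves exponential convergence once the energy is below the lowest saddle, and treats Haar-random starts numerically. A global estimate for the related Oja–Brockett flow assumes a bound on the number of saddles visited [9]. To our knowledge, no global time bound is known for random starts with unequal populations.

In this work we prove such a bound. The main new ingredient is an exact linear equation for the overlap of two trajectories. We combine it with the logarithmic-convexity method for backward uniqueness [10], and with the idea of Jin et al. [11] that points stuck near a saddle lie in a thin slab. Unlike Ref. [11], we add no noise during the evolution.

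*Time scale of the ordering*—The QLLG equation reads

$$
\dot\rho=\frac{i}{\hbar}[\rho,H]+i\kappa[\rho,\dot\rho],\qquad \kappa>0. \tag{1}
$$

Let $H$ have eigenvalues $E_1\le\dots\le E_d$ and bandwidth $w=E_d-E_1>0$. The initial state is

$$
\rho_0=\sum_{i=1}^l p_i|\psi_i\rangle\langle\psi_i|,\qquad p_1\ge\dots\ge p_l>0,
$$

where the $|\psi_i\rangle$ are columns of a Haar-random unitary. Set $p_i=0$ for $i>l$. We exclude the maximally mixed state and let $g$ be the smallest distance between distinct eigenvalues of $\rho_0$. Progress is measured by the excess energy, or ergotropy [12],

$$
W(t)=\operatorname{Tr}\rho(t)H-\sum_i p_iE_i\ \ge 0 .
$$

Define

$$
\gamma=\frac{g}{\sqrt{1+\kappa^2}},\quad b=g\gamma,\quad \eta=10^{-3}b^2,\quad \chi=10^5b^{-4},\quad \alpha=\frac{\eta}{\ln\chi}.
$$

Throughout, $C$ denotes constants that depend only on $l$, $g$ and $\kappa$. Neither $C$ nor $\alpha$ depends on $H$ or $d$.

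**Theorem.** *There is a constant $C$ with the following property. Let $0<\delta\le\frac12$, $\Lambda=\ln(d/\delta)$ and $m=\lceil C\Lambda\rceil$, with $E_m:=E_d$ if $m>d$. Choose any $\mathcal E>0$ with $E_m-E_1\le\mathcal E\le w$, and put $t_0=\hbar[\Lambda+\ln(w/\mathcal E)]/\mathcal E$. Then, with probability at least $1-\delta$,*

$$
W(t)\le C\Big(\frac{\hbar\Lambda}{t}+\mathcal E\Big)\qquad\text{for all }t>0, \tag{2}
$$

$$
W(t)\le C\,\mathcal E\,\Big(\frac{t_0}{t}\Big)^{\alpha}\qquad\text{for all }t\ge t_0 . \tag{3}
$$

The choice $\mathcal E=w$ is always allowed and gives $W(t)\le Cw(\hbar\Lambda/wt)^\alpha$. To control the state itself, let $\Delta$ be the smallest nonzero value of $|E_j-E_k|$ with $k\le l$ and $j\le d$. Degenerate levels are permitted.

**Corollary.** *Almost surely, $\rho(t)$ converges to $\rho_{\rm Auf}=\sum_ip_i|E_i\rangle\langle E_i|$ for some energy eigenbasis. Let $\mathcal E=\max\{E_m-E_1,\Delta\}$ and $0<\epsilon<1$. With probability at least $1-\delta$, we have $\|\rho(t)-\rho_{\rm Auf}\|_1\le\epsilon$ for all*

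$$
t\ge\frac{C\hbar}{\Delta}\left[\Big(\frac{\mathcal E}{\Delta}\Big)^{1/\alpha-1}\ln\frac{dw}{\delta\Delta}+\ln\frac1\epsilon\right]. \tag{4}
$$

We prove the theorem in three steps, after passing to a moving frame. The corollary is proved in Supplementary Section D. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Hilbert–Schmidt norm and inner product, and $\|\cdot\|$ for the operator norm.

Let $q_1>q_2>\cdots$ be the distinct eigenvalues of $\rho$. They divide matrices into blocks $(\mu,\nu)$. With $x=q_\mu-q_\nu$, Eq. (1) in the eigenbasis of $\rho$ is $\hbar\dot\rho_{\mu\nu}=ixH_{\mu\nu}/(1-i\kappa x)$. Replacing $\rho$ by $e^{iHt/\hbar}\rho e^{-iHt/\hbar}$ leaves $W$ unchanged and turns the right side into $-\kappa x^2H_{\mu\nu}/(1-i\kappa x)$.

We shift and scale $H$ so that $E_1=0$ and $E_d=1$, and measure time in units of $\hbar\sqrt{1+\kappa^2}/(\kappa w)$. The solution is then $VPV^\dagger$, where $P=\operatorname{diag}(p_i)$, $V(0)$ is Haar distributed, and

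$$
\dot V=VK,\qquad K=\zeta\circ L,\qquad L=V^\dagger HV,\qquad \zeta_{\mu\nu}=\frac{\sqrt{1+\kappa^2}\;x}{1-i\kappa x}. \tag{5}
$$

Here $\zeta\circ$ multiplies the block $(\mu,\nu)$ by $\zeta_{\mu\nu}$. The proof uses only that

$$
\zeta_{\mu\mu}=0,\qquad \zeta_{\nu\mu}=-\bar\zeta_{\mu\nu},\qquad |\zeta_{\mu\nu}|\le1,\qquad \operatorname{Re}\zeta_{\mu\nu}\ge\gamma\ \ \text{for }\mu<\nu .
$$

Brockett's flow $\dot\rho=[[\rho,H],\rho]$ is Eq. (5) with $\zeta_{\mu\nu}=x$. It is therefore covered, with $\gamma=g$ and $\hbar=1$.

Split $L=D+F$ into its block-diagonal and off-diagonal parts. Call $k<d$ a boundary if $p_k>p_{k+1}$, and set $W_k=\sum_{j\le k}(L_{jj}-E_j)$. Ky Fan's principle [13] gives $W_k\ge0$. Summation by parts gives $W=\sum_k(p_k-p_{k+1})W_k$, so $W_k\le W/g$. Since $\dot L=[L,K]$,

$$
-\dot W_k=2\sum\operatorname{Re}\zeta_{\mu\nu}\,|L_{\mu\nu}|^2, \tag{6}
$$

where the sum runs over the blocks $\mu<\nu$ separated by $k$. The block-diagonal part of $[L,K]$ is that of $[F,K]$. Hence, for every $\kappa$,

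$$
-\dot W\ge b|F|^2,\qquad \|\dot D\|\le2|F|^2 . \tag{7}
$$

*Step 1. Descent to the low-lying levels*—Suppose $l<d$, and let $U$ consist of the first $l$ columns of $V$. Let $L_o$ and $K_o$ be the upper-left $l\times l$ parts of $L$ and $K$. Let $Z$ be the diagonal $l\times l$ matrix equal to $\bar\zeta_{\mu 0}$ on block $\mu$, where $0$ labels the kernel of $P$. Equation (5) gives $\dot U=UK_o-(HU-UL_o)Z$. Thus each row $r_j=\langle E_j|U$ obeys

$$
\dot r_j=r_j(M-E_jZ),\qquad M=K_o+L_oZ. \tag{8}
$$

Put $h=\operatorname{Tr}L_o$. Since $L_o\ge0$ and $K_o$ has zero diagonal,

$$
W\le h,\qquad \|M\|\le2h,\qquad \operatorname{Re}\operatorname{Tr}M\ge\gamma h . \tag{9}
$$

While the energy is high, Eq. (8) strongly amplifies some direction of every low-lying row. The rows stay bounded, so all of them would have to start almost orthogonal to these directions. Section A shows that this is improbable.

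**Lemma 1.** *Let $A_*=(2l/\gamma)\ln(16d^{\,l}/\delta)$, $m\ge\lceil146\,l^3A_*/\gamma\rceil+l$ and $T_*=\gamma A_*/(2l\mathcal E)$. Then $\int_0^{T_*}W\,dt\le A_*$ with probability at least $1-e^{-A_*}$.*

On this event, monotonicity gives $W(t)\le A_*/t$ for $t\le T_*$, and $W(t)\le u_0:=2l\mathcal E/\gamma$ for $t\ge T_*$. Since $A_*\le C\Lambda$, this proves Eq. (2).

*Step 2. Comparison of two trajectories*—Let $V$ and $V'$ solve Eq. (5), with primes marking quantities that belong to $V'$. The overlap $Y=V^\dagger V'$ satisfies $\dot Y=YK'-KY$ and $LY=YL'$. Write $Y=Y_0+X$, with $Y_0$ block diagonal and $X$ off-diagonal. Then

$$
Y_0K'-KY_0=\zeta\circ(Y_0L'-LY_0)=\zeta\circ(LX-XL').
$$

So $X$ obeys a closed linear equation, however far apart the trajectories are:

$$
\dot X=\mathcal G_{VV'}X:=\zeta\circ(LX-XL')+(XK'-KX)_{\rm off}. \tag{10}
$$

On the space of complex off-diagonal matrices, $\mathcal G_{VV'}=\mathcal S+i\mathcal T+\mathcal R$, where

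$$
\mathcal SX=(\operatorname{Re}\zeta)\circ(DX-XD'),\qquad \mathcal TX=(\operatorname{Im}\zeta)\circ(DX-XD').
$$

The operators $\mathcal S$ and $\mathcal T$ are Hermitian and commute. By Eqs. (7) and (10),

$$
\|\mathcal R\|\le2(|F|+|F'|),\qquad \|\dot{\mathcal S}\|\le2(|F|^2+|F'|^2). \tag{11}
$$

Section B proves that the largest growth rate is set by the excess energy:

$$
\mathcal S\le\frac{W+W'}{b},\qquad\text{and}\qquad \lambda_{\max}(\mathcal S)\ge b(W-|F|)\ \ \text{if }V'=V,\ W>|F|. \tag{12}
$$

**Lemma 2.** *For any nonzero solution of Eq. (10), let $f=\langle X,\mathcal SX\rangle/|X|^2$. Then*

$$
\Big|\frac{d}{dt}\ln|X|-f\Big|\le\|\mathcal R\|,\qquad \dot f\ge-\frac6b\big(|\dot W|+|\dot W'|\big).
$$

*The same holds in reversed time for solutions of $-\dot\xi=\mathcal G_{VV'}^*\,\xi$.*

*Proof.* The first bound is immediate. For the second, put $y=|(\mathcal S-f)X|/|X|$. The term with $\mathcal T$ drops out of $\dot f$ because $(\mathcal S-f)\mathcal T$ is Hermitian. Therefore

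$$
\dot f\ge-\|\dot{\mathcal S}\|+2y^2-2y\|\mathcal R\|\ge-\|\dot{\mathcal S}\|-\tfrac12\|\mathcal R\|^2\ge-6(|F|^2+|F'|^2).
$$

Now apply Eq. (7). The adjoint $\mathcal S-i\mathcal T+\mathcal R^*$ has the same form. ∎

A growth rate can therefore drop only in proportion to the energy dissipated. This bound involves neither the bandwidth nor the number of saddles passed.

*Step 3. Absence of long plateaus*—Section C uses Lemma 2 to prove the following.

**Lemma 3.** *Let $u,T>0$ satisfy $A:=uT\ge\max\{1,\ln d,\ln(2/u)\}$. Let $\Sigma$ be the set of initial frames for which*

$$
\int_0^TW\,dt\le2A,\qquad W(T)\le u,\qquad W(\chi T)\ge(1-\eta)u .
$$

*Then $\Sigma$ has Haar measure at most $e^{-A}$.*

To finish the proof, set $A_0=A_*+\ln(1/\mathcal E)$ and

$$
u_k=(1-\eta)^ku_0,\qquad \tau_k=\chi^kA_0/u_0,\qquad A_k=u_k\tau_k\ge(k+1)A_0 .
$$

Each pair $(u_k,\tau_k)$ meets the hypothesis of Lemma 3. Call the corresponding set $\Sigma_k$. We discard all the $\Sigma_k$ and the exceptional set of Lemma 1. Their total measure is at most $3e^{-A_*}\le\delta$.

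We claim that every remaining trajectory satisfies $W(\tau_k)\le u_k$ and $\int_0^{\tau_k}W\le2A_k$ for all $k$. For $k=0$ this follows from Step 1, since $\tau_0\ge T_*$. If it holds for $k$, then $W(\tau_{k+1})\le u_{k+1}$ because the trajectory is not in $\Sigma_k$. Also $\int_0^{\tau_{k+1}}W\le(2+\chi)A_k\le2A_{k+1}$, which proves the claim.

For $\tau_k\le t<\tau_{k+1}$ we obtain

$$
W(t)\le u_0e^{-\eta k}\le u_0(\chi\tau_0/t)^\alpha .
$$

In physical units $\tau_0\le Ct_0$, and any times between $t_0$ and $\tau_0$ are covered by Eq. (2). This proves Eq. (3) and the theorem. ∎

*Spin systems and optimality*—Consider $H=\sum_SH_S$ on $N\ge2$ qubits, where $H_S$ acts on the set $S$ and $\sum_{S\ni i}\|H_S\|\le J$ for every site $i$. This includes the Heisenberg chain studied in Ref. [1]. The bandwidth is at most $2JN$.

Deleting all terms that touch $k$ chosen sites changes $H$ by at most $Jk$ in norm, and makes every level at least $2^k$-fold degenerate. Weyl's inequality then gives $E_{2^k}-E_1\le2Jk$. For fixed $\delta$ we have $m=O(N)$, so $E_m-E_1=O(J\ln N)$.

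By Eq. (2), the total excess energy is $O(J\ln N)$ at time $\hbar N/J$, whatever the gaps. By Eq. (4), the Aufbau state is reached to any fixed accuracy at time

$$
t=O\!\left(\frac{\hbar N}{\Delta}\Big(1+\frac{J\ln N}{\Delta}\Big)^{1/\alpha}\right).
$$

For fixed $\Delta/J$, this matches the pure-state time of Ref. [4] up to a power of $\ln N$. For inverse-polynomial gaps it is polynomial in $N$.

The factor $\ln d$ cannot be removed. For $l<d$, Eqs. (8) and (9) with $h\le l$ show that a ground-level row grows at most as $e^{2lwt/\hbar}$ in physical units. Its initial mean square is $l/d$, so

$$
\mathbb E\,\langle E_1|\rho(t)|E_1\rangle\le p_1\frac ld\,e^{4lwt/\hbar}. \tag{13}
$$

A nondegenerate ground state thus cannot hold population $p_1/2$ with probability $\frac12$ before time $(\hbar/4lw)\ln(d/4l)$. Hence Eq. (4) has the optimal order in $d$ when $w/\Delta$ is bounded.

Equation (2) also has the optimal order. Take an $m$-fold degenerate ground level with all other levels at $E_1+w$, so that $\mathcal E$ can be arbitrarily small. For fixed $\delta$ and large $d$, Eq. (13) gives $W\ge w/2$ with high probability at $t=\hbar\ln d/(8lw)$.

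*Conclusion*—We have bounded the full time that QLLG needs to order a random mixed state, including all delays at saddle points. The bound holds for every damping strength and every Hamiltonian, with logarithmic dependence on the dimension. For local Hamiltonians with low-lying gaps bounded below, it is nearly linear in the number of qubits.

The exponent $\alpha$ is very small, has not been optimized, and deteriorates as distinct populations approach each other. We do not know whether Eq. (3) holds with $\alpha=1$, which would make the ordering time essentially linear in $1/\Delta$. Our bounds concern the running time of a nonlinear flow, and do not bound the cost of simulating it with quantum circuits.

## Supplementary Materials

### A. Proof of Lemma 1

We drop the asterisks and put $n=\lceil146\,l^3A/\gamma\rceil$. If $m>d$, then $\mathcal E=1$ and $\int_0^TW\le T\le A$. We may therefore assume $d\ge n+l$.

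In this range, the $n\times l$ corner $R$ of a Haar unitary has density [14]

$$
\pi^{-nl}\prod_{a=1}^l\frac{(d-a)!}{(d-a-n)!}\;\det(1-R^\dagger R)^{d-n-l}
$$

on $\|R\|\le1$. This density is at most $(d/\pi)^{nl}$.

**Transfer matrix.** Suppose $\int_0^TW>A$. By Eq. (9), there is a time $t\le T$ with $\int_0^th=A$. Let $\Psi(E)$ be the solution at that time of $\dot\Psi=\Psi(M-EZ)$ with initial value $1$. It is entire in $E$, and $r_j(t)=r_j(0)\Psi(E_j)$.

For $0\le E\le\mathcal E$, Liouville's formula gives $\ln|\det\Psi(E)|\ge\gamma A-l\mathcal ET=\gamma A/2$. Hence $\|\Psi(E)\|\ge e^{\gamma A/2l}$. For complex $|E|\le3\mathcal E$, Grönwall's inequality gives $\|\Psi(E)\|\le e^{2A+3\mathcal ET}\le e^{4A}$.

**A finite family of approximations.** By Cauchy's estimate, the $k$th Taylor coefficient of $\Psi$ in the variable $E/\mathcal E$ has norm at most $3^{-k}e^{4A}$. Keep the first $\lceil5A\rceil\le6A$ coefficients. Round the real and imaginary parts of their entries to the nearest multiple of $1/(12lA)$. Each of these two operations changes $\Psi$ by at most $\frac12$ in norm on $[0,\mathcal E]$.

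The resulting polynomial $\tilde\Psi$ is specified by at most $12l^2A$ real numbers. Since $A\ge6l$, each takes at most $24lAe^{4A}+2\le e^{6A}$ values. So $\tilde\Psi$ lies in a deterministic family with at most $e^{72l^2A^2}$ members.

**Union bound.** Every row has norm at most one at all times. Thus, for all $j\le n$,

$$
|r_j(0)\tilde\Psi(E_j)|\le2,\qquad \|\tilde\Psi(E_j)\|\ge\tfrac12e^{\gamma A/2l}.
$$

Fix a member of the family that satisfies the second condition. The first condition then bounds the component of $r_j(0)$ along a fixed unit vector by $4e^{-\gamma A/2l}$. This confines $r_j(0)$ to a set of volume at most $16\pi^le^{-\gamma A/l}$. The probability that this happens for all $n$ rows is at most

$$
\big(16d^{\,l}e^{-\gamma A/l}\big)^n\le e^{-n\gamma A/2l}\le e^{-73l^2A^2}.
$$

Summing over the family gives at most $e^{-l^2A^2}\le e^{-A}$. ∎

### B. Proof of Eq. (12)

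The eigenvalues of $\mathcal S$ are $\operatorname{Re}\zeta_{\mu\nu}\,(\lambda-\lambda')$, where $\lambda$ is an eigenvalue of $D_\mu$, $\lambda'$ is an eigenvalue of $D'_\nu$, and $\mu\ne\nu$.

**Upper bound.** Let $\mu<\nu$, and let $k$ be a boundary separating the two blocks. Remove the eigenvector of $\lambda$ from the span of the first $k$ coordinates. The trace of $L$ on the remaining subspace is at least $E_1+\dots+E_{k-1}$, so $\lambda\le E_k+W_k$. Adjoining the eigenvector of $\lambda'$ to that span gives $\lambda'\ge E_{k+1}-W_k'$ in the same way. Hence $\lambda-\lambda'\le(W+W')/g$. The case $\mu>\nu$ follows by exchanging the two trajectories. Since $|\zeta_{\mu\nu}|\le1$ and $g\ge b$, the first inequality follows.

**Lower bound.** Let $V'=V$. Let $s$ be the maximum of zero and the numbers $\lambda_{\max}(D_\mu)-\lambda_{\min}(D_\nu)$ with $\mu<\nu$. List the eigenvalues of $D$ block by block.

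For a boundary $k$, at most $k$ exchanges across it bring the $k$ smallest eigenvalues to the front. Each exchange lowers the sum of the first $k$ by at most $s$. By Weyl's inequality, the $j$th smallest eigenvalue of $D$ is at most $E_j+|F|$. Thus $W_k\le k(s+|F|)$.

Since $\sum_kk(p_k-p_{k+1})\le1$, we obtain $W\le s+|F|$. If $W>|F|$, then $\lambda_{\max}(\mathcal S)\ge\gamma s\ge b(W-|F|)$. ∎

### C. Proof of Lemma 3

Put

$$
B=A/b\ge1,\qquad T_1=10^3b^{-2}T,\qquad T_2=\chi T,\qquad G_*=2100B/b^2,\qquad \sigma=e^{-4G_*}.
$$

Then

$$
999B\le bu(T_1-T)\le1000B,\qquad bu(T_2-T_1)\ge99000B/b^2 .
$$

**Estimates on $\Sigma$.** For a trajectory starting in $\Sigma$, Eq. (7) gives $\int_T^{T_2}|F|^2\le10^{-3}bu$. By the Cauchy–Schwarz inequality,

$$
\int_T^{T_1}|F|\le B,\qquad \int_T^{T_2}|F|\le10B/b .
$$

Before the plateau, we use $2\sqrt b\,|F|\le W-\dot W/W$, together with $W(0)\le1$ and $W(T)\ge u/2$. This yields

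$$
\int_0^T|F|\le\frac{2A+\ln(2/u)}{2\sqrt b}\le\tfrac32B .
$$

Now take any two such trajectories, possibly equal. The integral of $\|\mathcal R\|$ is at most $6B$ on $[0,T]$, $4B$ on $[T,T_1]$, and $40B/b$ on $[T,T_2]$. By Lemma 2, the quotient $f$ can drop by at most $0.012\,bu$ within $[T,T_2]$.

By Eqs. (11) and (12), solutions of Eq. (10) grow at most by the factor $e^{G(t)}$, where

$$
G(t)=\int_0^t\Big[\frac{W+W'}{b}+2(|F|+|F'|)\Big],\qquad G(T)\le10B,\qquad G(T_1)\le G_* .
$$

**An expanded direction.** Fix a trajectory $V$ starting in $\Sigma$, and first take $V'=V$. At some time in $[T,T_1]$ we have $|F|^2\le10^{-3}bu/(T_1-T)$, and hence $|F|\le0.002u$. At that time Eq. (12) gives $\lambda_{\max}(\mathcal S)\ge0.99\,bu$. By Eq. (11), $\mathcal S$ varies by at most $0.004\,bu$ on the plateau. Thus $\lambda_{\max}(\mathcal S(T_1))\ge0.98\,bu$.

Let $\xi(T_1)$ be a corresponding unit eigenvector, and solve $-\dot\xi=\mathcal G_{VV}^*\xi$ backwards. By Lemma 2, the quotient $f$ of $\xi$ is at least $0.9\,bu$ on $[T,T_1]$, and at least $-12W(t)/b$ on $[0,T]$. Therefore

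$$
\ln|\xi(0)|\ge0.9\cdot999B-24B-10B\ge800B. \tag{14}
$$

We also have $|\xi(t)|\le e^{G_*}$ on $[0,T_1]$.

**Two stuck trajectories separate slowly.** Let $V'$ also start in $\Sigma$, with $|Y(0)-1|\le2\sigma$. We claim that

$$
|X(T_1)|\le2\sigma e^{400B}. \tag{15}
$$

Suppose not. Since $|X(T)|\le2\sigma e^{10B}$, Lemma 2 gives $\int_T^{T_1}f\ge386B$. So $f\ge0.386\,bu$ at some time in $[T,T_1]$, and hence $f\ge bu/3$ throughout $[T_1,T_2]$. It follows that

$$
\ln|X(T_2)|\ge(-8400+33000-40)B/b^2>\ln\sqrt d .
$$

This contradicts $|X|\le|Y|=\sqrt d$, and proves Eq. (15).

**A constraint on the initial overlap.** On $[0,T_1]$ we have $|X|\le2\sigma e^{G}$. The derivative $\dot Y_0$ is the block-diagonal part of $XK'-KX$, so $|\dot Y_0|\le(|F|+|F'|)|X|\le\sigma\dot Ge^G$. Thus $|Y-1|\le5\sigma e^{G_*}$. Since $L'=Y^\dagger LY$ and $\|L\|\le1$,

$$
\|\mathcal G_{VV'}-\mathcal G_{VV}\|\le2|L'-L|\le20\sigma e^{G_*}.
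$$

The derivative of $\langle\xi,X\rangle$ is $\langle\xi,(\mathcal G_{VV'}-\mathcal G_{VV})X\rangle$. So this pairing changes on $[0,T_1]$ by at most $40T_1\sigma^2e^{3G_*}$. That is at most $\sigma$, because $1/u\le e^A/2$ implies $40T_1\le10G_*e^A\le e^{G_*}$. Equations (14) and (15) now give

$$
|\langle\xi(0),X(0)\rangle|\le3\sigma e^{400B}\le3\sigma e^{-400B}|\xi(0)| . \tag{16}
$$

**Volume.** Let $\bar V$ be Haar distributed. Let $\Omega$ be independent and uniform in the ball $|\Omega|\le\sigma$ of anti-Hermitian matrices, a space of real dimension $d^2$. Then $\bar Ve^\Omega$ is Haar distributed. It suffices to bound, for each fixed $\bar V$, the fraction of the ball that is mapped into $\Sigma$.

If this part of the ball is nonempty, fix a point $\Omega_0$ in it and take $V(0)=\bar Ve^{\Omega_0}$. This fixes $\xi$. For any other point $\Omega$ in it, take $V'(0)=\bar Ve^\Omega$. Then $Y(0)=e^{-\Omega_0}e^\Omega$ satisfies

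$$
|Y(0)-1|\le2\sigma,\qquad |Y(0)-1-(\Omega-\Omega_0)|\le2\sigma^2 .
$$

Since $\xi(0)$ is off-diagonal, Eq. (16) gives

$$
|\langle\xi(0),\Omega-\Omega_0\rangle|\le4\sigma e^{-400B}|\xi(0)| .
$$

Write $\xi(0)=a+ia'$ with $a$ and $a'$ anti-Hermitian. One of them has norm at least $|\xi(0)|/\sqrt2$. Taking the real or imaginary part confines $\Omega$ to a slab of width $12\sigma e^{-400B}$.

In real dimension $d^2$, a slab of width $\theta\sigma$ contains at most a fraction $\theta d$ of a ball of radius $\sigma$. The measure of $\Sigma$ is therefore at most $12de^{-400B}\le e^{-A}$. ∎

### D. Proof of the corollary

We first show that, for every boundary $k$,

$$
-\dot W_k\ge\gamma(\Delta-W_k)W_k. \tag{17}
$$

An analogous inequality for the double-bracket flow with nondegenerate levels appears in Ref. [8].

Let $\Pi$ project onto the first $k$ columns of $V$. Shift $H$ so that $E_k=0$, and write $H=H_+-H_-$ for its positive and negative parts. Since $k\le l$, all nonzero eigenvalues have modulus at least $\Delta$. Moreover,

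$$
W_k=\operatorname{Tr}\Pi H_++\operatorname{Tr}(1-\Pi)H_- .
$$

Let $Q$ project onto the range of $H_+$. Then $\|\Pi Q\Pi\|\le\operatorname{Tr}\Pi Q\le W_k/\Delta$. In the energy basis,

$$
|\Pi H(1-\Pi)|^2=\tfrac12\sum_{i,j}(E_i-E_j)^2|\Pi_{ij}|^2\ge\Delta\operatorname{Tr}\big[H_+\Pi(1-Q)\Pi\big]\ge(\Delta-W_k)\operatorname{Tr}\Pi H_+ .
$$

Add the same inequality for $1-\Pi$ and $-H$. Equation (6) then gives Eq. (17).

By Eq. (3), with probability at least $1-\delta$, the bound $W\le g\Delta/2$ holds by the time given by the first term of Eq. (4). From then on, every $W_k$ is at most $\Delta/2$, so $-\dot W\ge\gamma\Delta W/2$ in the units of Eq. (5). The speed of $VPV^\dagger$ satisfies

$$
|[K,P]|\le|F|\le\sqrt{-\dot W/b}\le\frac{-\dot W}{\sqrt{b\gamma\Delta W/2}} .
$$

The remaining path length after time $t$ is therefore at most $\sqrt{8W(t)/(b\gamma\Delta)}$, which decays at rate at least $\gamma\Delta/4$. So the state converges to a limit with $W=0$.

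By Eq. (7), this limit has $F=0$ and commutes with $H$. Having minimal energy, it equals $\sum_ip_i|E_i\rangle\langle E_i|$ in some energy eigenbasis. Undoing the interaction picture changes neither the limit nor the distance to it.

A difference of two states of rank $l$ has trace norm at most $\sqrt{2l}$ times its Hilbert–Schmidt norm. This gives Eq. (4). Letting $\delta\to0$ gives almost sure convergence. ∎
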